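\documentclass[aps,prl,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Measuring gravity from sub-femtogram source masses at the collision limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lightest objects whose gravity has been detected weigh milligrams, and laboratory tests of quantum gravity call for much lighter sources. Here, we determine the lightest source that a levitated sphere can detect when it is limited by residual gas and quantum noise. We prove a bound that covers every source and every protocol, including squeezing, entanglement and feedback. We then propose an experiment, with an orbiting source and collision-by-collision error correction, that meets the bound to within $3.4\%$ for long runs in a stiff trap. The threshold mass is independent of the size of the apparatus. It lies below the Brownian limit by the ratio of the sphere's wave-packet width to the de Broglie length of the gas. For a $100$~nm wave packet and a run of $10^7$~s, a signal-to-noise ratio of one is reached with a $0.32$~fg source at $10^{-14}$~mbar and room temperature, and with a $21$~ag source in a cryogenic vacuum. The same bound shows that an earlier proposal for the $10$~fg scale needs more than $10^4$ years. Reaching our values requires technical noise well below present levels.
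\end{abstract}

\maketitle

{\em Introduction.}
A particle levitated in ultrahigh vacuum has no clamping loss and can resolve zeptonewton forces \cite{Ranjit}. Such particles have been cooled to the ground state \cite{Magrini}, coherently delocalized over $73$~pm \cite{Rossi}, and used to sense impulses below their zero-point momentum \cite{Skrabulis}. Their collisions with single gas molecules can now be observed \cite{Barker,Tseng,Perdriat}.

One aim of this effort is to measure the gravity of a source light enough to be prepared in a quantum state \cite{Aspelmeyer}. Experiments have reached the milligram scale \cite{Westphal,Herbst}, and an extension to $22~\mu$g has been projected \cite{Herbst}. An analysis of an ideal optomechanical probe gives about $200$~ng \cite{Qvarfort}. The smallest figure that we know of is due to Roman, Hassan and ElKabbash \cite{Roman}. They consider a gas-damped test mass next to a spinning Janus particle, and report a signal-to-noise ratio (SNR) of one at the $10$~fg scale. Their estimate, however, combines the temperature of a feedback-cooled particle with the damping rate of an uncooled one. Linear feedback does not reduce the force noise \cite{Harris}, and if that noise is Gaussian, no quantum strategy removes it \cite{Latune,Wan}.

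Gas noise is not Gaussian. Its decoherence rate saturates at the collision rate \cite{Gallis}, and Weiss {\em et al.}\ proposed to sense forces with expanded wave packets in runs too short to contain a collision \cite{Weiss}. This leaves open the best sensitivity in a long run with many collisions.

In this work, we find that sensitivity and the source mass it implies. We (i) prove a bound for arbitrary protocols that interpolates between the Brownian and the resolved-collision regimes, (ii) construct a protocol that attains it in both regimes, and (iii) show that a small source orbiting a spherical test mass is essentially the best geometry. With the noise sources considered in Ref.~\cite{Roman}, the detectable mass falls to tens of attograms. The bound adapts the purification method of quantum metrology \cite{Fujiwara,Demkowicz,Wan,Gorecki} to random kicks. The protocol draws on three known ideas: error correction attains such bounds for finite-dimensional probes \cite{Zhou}, detected errors cost less than undetected ones \cite{Niroula}, and Gaussian operations can correct rare large errors \cite{vanLoock}.

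{\em Experiment.}
The test mass is a sphere of radius $R$, density $\rho$ and mass $m$. It is held in an electric or magnetic trap that is isotropic in the $xy$ plane, with frequency $\omega$. A conducting tube along $z$ surrounds it and shields it from the source. The source is a homogeneous sphere of mass $M$, driven around the tube on a circle of radius $\ell$ at the trap frequency. The test mass therefore feels a resonant rotating force of constant magnitude
\begin{equation}
F=Mg_0,\qquad g_0=Gm/\ell^2 .
\label{force}
\end{equation}
By the shell theorem, no source of mass $M$ whose matter stays at least $\ell$ from the center of the test mass can pull harder. Setting $\ell=R$ covers every possible source.

A run of length $\tau$ is divided into shots. Each shot starts from a squeezed state, and ends with a measurement of the impulse received along the direction of the source. A collision typically produces a reading far outside the quantum noise. In the {\em veto protocol}, such readings are given little weight. In the {\em memory protocol}, the impulses of all shots also accumulate coherently in one auxiliary oscillator, and the measured collisions are subtracted at the end. We take preparation, readout and the auxiliary oscillator to be ideal, and return to technical noise below.

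{\em Model formulation.}
The gas has temperature $T$, pressure $P=nk_BT$, molecular mass $m_g$ and mean speed $\bar v=(8k_BT/\pi m_g)^{1/2}$. Molecules hit the sphere at the rate $\Gamma=\pi R^2n\bar v$. The center of mass $\bm r$ of a heavy, slow sphere obeys the standard equation of collisional decoherence \cite{Gallis,Vacchini},
\begin{multline}
\dot\varrho=-\frac{i}{\hbar}\left[H-M\bm g(t)\cdot\bm r,\varrho\right]\\
+\int d^3q\,\nu(\bm q)\left(e^{i\bm q\cdot\bm r/\hbar}\varrho\,e^{-i\bm q\cdot\bm r/\hbar}-\varrho\right).
\label{master}
\end{multline}
Here $H$ contains the trap and all control, and $\nu$ is the rate density of kicks $\bm q$. The force $M\bm g(t)$ has a known time dependence with $|\bm g|\le g_0$. It is taken to be uniform across the wave packet, which is much narrower than $\ell$. For specular reflection,
\begin{equation}
\nu(\bm q)=\frac{\Gamma\,e^{-q^2/2q_0^2}}{4\pi q_0^2\,q},\qquad q_0^2=4m_gk_BT .
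\label{kicks}
\end{equation}
Other scattering laws are treated in the Appendix. The variance of each momentum component grows at the rate $D=\frac83\Gamma m_gk_BT=2m\gamma k_BT$, where $\gamma$ is the Epstein damping rate \cite{Epstein}. The gas also defines a de Broglie length,
\begin{equation}
\Lambda=\frac{\hbar}{2}\sqrt{\frac{\Gamma}{D}}=\hbar\sqrt{\frac{3}{32\,m_gk_BT}} ,
\end{equation}
which is $2.33$~pm for nitrogen at $300$~K and $53.3$~pm for helium at $4$~K.

For an observable $O$ built from the final state and all records, we define
\begin{equation}
\SNR=M\,\frac{|\partial_M\langle O\rangle|}{\sqrt{\Var\,O}} ,
\end{equation}
with the ratio evaluated at $M=0$. The threshold mass is the value of $M$ at which $\SNR=1$. The total impulse has mean $F\tau$ and variance $D\tau$, so measuring it gives the Brownian threshold
\begin{equation}
M_B=\frac{1}{g_0}\sqrt{\frac{D}{\tau}}
=\frac{\ell^2}{R^2}\,\frac{1}{G\rho}\sqrt{\frac{3Pm_g\bar v}{2\pi\tau}} .
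\label{MB}
\end{equation}

The resource needed to do better is the width of the wave packet. Let $\sigma^2(t)$ be the mean variance of the position along the force, conditioned on all earlier kicks and measurement results, and let $\sigma^2$ be its time average. Conditioning cannot increase a mean variance, so the ordinary position spread is an upper bound on $\sigma(t)$. The zero-point width is $\sigma_0=(\hbar/2m\omega)^{1/2}$.

{\em The limit for arbitrary protocols.}
We allow any initial state, any noiseless ancillas, and arbitrarily fast measurements and feedback. In the Appendix we prove that every such protocol obeys
\begin{equation}
\SNR^2\le\frac{M^2}{D}\int_0^\tau\! dt\,|\bm g(t)|^2\left[1+b\,\frac{\sigma^2(t)}{\Lambda^2}\right],
\label{bound}
\end{equation}
where $b=9\pi/4-6\approx1.069$. The smallest threshold $M_{\min}$ over all sources and protocols of width $\sigma$ therefore satisfies
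\begin{equation}
M_{\min}\ge\frac{M_B}{\sqrt{1+b\,\sigma^2/\Lambda^2}} .
\label{lower}
\end{equation}
We also show that $b$ can be replaced by $1+o(1)$ as $\sigma/\Lambda\to\infty$.

Equation~(\ref{bound}) applies to the setup of Ref.~\cite{Roman}. There, both particles have a radius of $100$~nm, $\ell=300$~nm, and the Janus particle weighs $46$~fg. The drive has an amplitude of $7.2\times10^{-32}$~N. The assumed motional temperature of $7\times10^{-7}$~K at $\omega=10^4~\mathrm{s}^{-1}$ implies $\sigma(t)\le94$~pm. In room-temperature nitrogen at $10^{-14}$~mbar, $D=1.9\times10^{-48}~\mathrm{N^2\,s}$, and we obtain
\begin{equation}
\SNR^2\le\tau/(4\times10^{11}~\mathrm{s}).
\end{equation}
Whatever the readout, that experiment needs more than $10^4$ years.

{\em The resolved-collision regime.}
Let $\bm e(t)$ point toward the orbiting source and let $\bm e_\perp=\hat{\bm z}\times\bm e$. The operators
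\begin{equation}
Q=\frac{\bm r\cdot\bm e}{2}+\frac{\bm p\cdot\bm e_\perp}{2m\omega},\qquad
\Pi=\bm p\cdot\bm e-m\omega\,\bm r\cdot\bm e_\perp
\label{QPi}
\end{equation}
satisfy $[Q,\Pi]=i\hbar$. Both are conserved by the trap, so they are quantum nondemolition variables \cite{Caves}. External forces change $\Pi$ by exactly their impulse along $\bm e$ (see Appendix).

Each of the $N=\tau/t_1$ shots starts from a minimum-uncertainty Gaussian state in which $Q$ has width $\sigma_s$ and $\Pi$ has width $\delta=\hbar/2\sigma_s$. Measuring $\Pi$ after the time $t_1$ gives
\begin{equation}
y_j=Ft_1+Z_j+\xi_j .
\label{reading}
\end{equation}
Here $\xi_j$ is Gaussian with variance $\delta^2$, and $Z_j$ is the sum of the kicks along $\bm e$. It vanishes with probability $e^{-u}$, where $u=\Gamma t_1$.

We pass each reading through the filter $\psi(y)=y\,e^{-\kappa y^2/2\delta^2}$, a standard choice in robust statistics \cite{Holland}. Its noise factor at $F=0$ is $\zeta=\E[\psi^2]/(\delta\,\E[\psi'])^2$. For every $\kappa>0$,
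\begin{equation}
\zeta\le e^{u}(1+\kappa)^3\left[\frac{1}{(1+2\kappa)^{3/2}}
+\frac{\pi(e^u-1)}{4\sqrt3\,\kappa^{3/2}}\frac{\Lambda}{\sigma_s}\right].
\label{zeta}
\end{equation}
This bound accounts for multiple collisions and for kicks too small to be recognized.

The veto protocol uses $O=\sum_j\psi(y_j)$. The shots are independent, so $\SNR^2=N(Ft_1)^2/\zeta\delta^2$. Its threshold is
\begin{equation}
M_{\rm veto}=M_B\frac{\Lambda}{\sigma_s}\sqrt{\frac{\zeta}{u}}
\le M_B\frac{\Lambda}{\sigma_s}\sqrt{2.89+33.1\frac{\Lambda}{\sigma_s}},
\label{veto}
\end{equation}
where the inequality is for $u=1$ and $\kappa=1/4$. Its width is $\sigma^2=\sigma_s^2+\sigma_0^2/2$. For wide packets it comes within a factor $1.7$ of the limit, with no ancilla.

The memory protocol removes this factor. The auxiliary oscillator has conserved quadratures $X$ and $P_X$, and starts in a minimum-uncertainty state in which $X$ has width $\sigma_X$. We apply the Gaussian gate $e^{-iX\Pi/\hbar}$ after each preparation, and its inverse before each measurement. The readings remain those of Eq.~(\ref{reading}), while $P_X$ gains $Ft_1+Z_j$ {\em without} the quantum noise $\xi_j$. The cost is an extra width, $\sigma^2=\sigma_s^2+\sigma_X^2+\sigma_0^2/2$. At the end of the run we measure $P_X$ and form
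\begin{equation}
O=P_X-\sum_j\left[y_j-\frac{\psi(y_j)}{\E[\psi']}\right].
\label{estimator}
\end{equation}
For small $u$ and $\kappa$, the bracket is close to zero in a quiet shot and close to the kick otherwise. Quantum noise thus enters once per collision instead of once per shot. The threshold is
\begin{equation}
M_{\rm mem}=M_B\left[\frac{\zeta-1}{u}\frac{\Lambda^2}{\sigma_s^2}
+\frac{1}{\Gamma\tau}\frac{\Lambda^2}{\sigma_X^2}\right]^{1/2}.
\label{memory}
\end{equation}
With $\sigma_X^2=\sigma_s^2/\sqrt{\Gamma\tau}$, both the second term and the extra width vanish for long runs. Taking $\Lambda/\sigma_s\to0$, then $\kappa\to0$, then $u\to0$ in Eq.~(\ref{zeta}) bounds $(\zeta-1)/u$ by one. Hence $M_{\rm mem}$ approaches $M_B\Lambda/\sigma_s$.

If nothing is subtracted, the same protocol attains $M_B$ with the sphere close to its ground state. Sharing the run between these two modes gives, for every $\sigma>\sigma_0$ and $\Gamma\tau\to\infty$,
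\begin{equation}
M_{\min}\le\frac{[1+o(1)]\,M_B}{\sqrt{1+(\sigma^2-\sigma_0^2)/\Lambda^2}} .
\label{upper}
\end{equation}
Equations~(\ref{lower}) and (\ref{upper}) are our main result. When $\sigma_0$ is negligible compared with $\sigma$ or $\Lambda$, they fix $M_{\min}$ to within the factor $\sqrt b<1.034$.

{\em Newtonian gravity.}
For wide packets and long runs the bounds coincide to leading order, and
\begin{equation}
M_{\min}\simeq M_B\frac{\Lambda}{\sigma}
=\frac{3\hbar}{8\sqrt\pi\,G\rho\,\sigma}\,\frac{\ell^2}{R^2}\sqrt{\frac{n\bar v}{\tau}} .
\label{law}
\end{equation}
The gas enters only through its flux $n\bar v$. The trap frequency drops out. So does the size of the apparatus at fixed $\ell/R$, because $g_0$ and $\sqrt\Gamma$ both grow in proportion to $R$. A nanoscale source therefore does not require a nanoscale gap. Changing the shape of the test mass gains little: no smooth convex body of the same density, held at fixed orientation, lowers the $\ell=R$ value of Eq.~(\ref{law}) by more than $2.6\%$ (see Appendix).

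\begin{table}[b]
\caption{\label{tab}Threshold masses in fg, for $\tau=10^7$~s and $\ell=1.5R$. Case A is a silica test mass ($2650~\mathrm{kg/m^3}$) in N$_2$ at $300$~K and $10^{-14}$~mbar. Case B is a gold test mass ($19320~\mathrm{kg/m^3}$) in He at $4$~K and $10^{-16}$~mbar. The last four columns evaluate Eqs.~(\ref{MB}), (\ref{veto}), (\ref{memory}) and (\ref{lower}). The memory column uses $u=0.1$ and $\kappa=0.06$, for which $(\zeta-1)/u\le1.11+43\Lambda/\sigma_s$. The entries hold for any $R$ and $\omega$ with $\Gamma\tau\gg1$ and $\sigma_0\ll\sigma\ll\ell-R$, provided the source and shield fit in the gap.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
Case & $\sigma$ (nm) & Brownian & Veto & Memory & Lower bound\\
\hline
A & 10  & $1.3\times10^4$ & 5.2   & 3.2   & 2.9\\
A & 100 & $1.3\times10^4$ & 0.52  & 0.32  & 0.29\\
B & 1   & 37 & 4.3   & 3.7   & 1.9\\
B & 10  & 37 & 0.35  & 0.23  & 0.19\\
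B & 100 & 37 & 0.034 & 0.021 & 0.019
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives examples. Case A has the test-mass material and the lowest pressure considered in Ref.~\cite{Roman}. Case B has a vacuum that has been reached in cryogenic Penning traps \cite{Gabrielse}. With $\sigma=100$~nm, the thresholds are about $30$ and $500$ times below $10$~fg. These packets are much wider than those of Ref.~\cite{Roman}, and wide packets are unavoidable. In case A, Eq.~(\ref{lower}) shows that a $10$~fg source requires $\sigma\ge1.3$~nm even at contact.

{\em Yukawa corrections.}
Suppose that the Newtonian potential is multiplied by $1+\alpha e^{-r/\lambda}$. For a source of radius $R_s$, the force becomes $F(1+\alpha Y)$, with \cite{Adelberger}
\begin{equation}
Y=\Phi(R/\lambda)\,\Phi(R_s/\lambda)\left(1+\ell/\lambda\right)e^{-\ell/\lambda}
\end{equation}
and $\Phi(x)=3(x\cosh x-\sinh x)/x^3$. The statistical resolution in $\alpha$ is the threshold mass divided by $MY$. As an example, take case A with the veto protocol, $\sigma=10$~nm, a gold source, $R=R_s=2~\mu$m and a gap of $300$~nm. The resolution is $1.6\times10^{-5}/Y$, which is $0.6$ at $\lambda=100$~nm. This figure assumes that the Newtonian force is known and that surface forces are compensated.

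{\em Other sources of noise.}
Additional noise that is independent of the gas leaves Eq.~(\ref{bound}) valid, since it can be counted as part of the protocol. It does degrade what can be achieved. A Gaussian readout error $\delta_r$ and an extra momentum diffusion $D_0$ replace $\delta^2$ by $\delta^2+\delta_r^2+D_0t_1$ in the veto protocol, and $\sigma_s$ in Eq.~(\ref{veto}) by the corresponding $\hbar/2\delta$. Table~\ref{tab} therefore requires
\begin{equation}
D_0\ll\hbar^2\Gamma/4\sigma^2 .
\end{equation}
For its first row and $R=2~\mu$m, this means $\sqrt{D_0}\ll6\times10^{-27}~\mathrm{N/\sqrt{Hz}}$, or $7\times10^{-14}~\mathrm{m\,s^{-2}/\sqrt{Hz}}$. For comparison, detecting the Janus drive of Ref.~\cite{Roman} in the same time requires $1.6\times10^{-28}~\mathrm{N/\sqrt{Hz}}$, or $1.4\times10^{-11}~\mathrm{m\,s^{-2}/\sqrt{Hz}}$, even with no gas.

Both requirements are far beyond present levitated sensors. Photon recoil must be avoided, and vibrations, thermal radiation and surface noise must be suppressed. The total potential, including the Casimir potential of the shield, must be harmonic across the wave packet. We have not shown that these conditions can be met together. The underlying effect needs much less delocalization, however. With $\sigma_s$ equal to the $73$~pm of Ref.~\cite{Rossi}, Eq.~(\ref{veto}) lies $15$ times below the Brownian limit in room-temperature nitrogen.

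{\em Conclusions.}
We have determined the lightest source whose gravity a gas-limited levitated sphere can detect. The limit is set by the collision rate and the width of the wave packet, and can lie orders of magnitude below the value given by the fluctuation-dissipation theorem. An orbiting source, Gaussian states and one memory mode suffice to reach it. Residual gas thus permits the detection of sources of tens of attograms, and Eq.~(\ref{lower}) states how much delocalization any such experiment must provide. Apart from Eq.~(\ref{force}), the bound and the protocols make no use of gravity, so they apply to other weak forces as well.

\section*{Appendix}

{\em The distribution of kicks.}
Molecules hit a unit area at the rate $n\bar v/4$, and their normal momentum $p$ has a density proportional to $p\,e^{-p^2/2m_gk_BT}$. Specular reflection transfers $2p$ along the normal, whose direction is uniformly distributed. This gives Eq.~(\ref{kicks}) and $D=\int q_x^2\nu\,d^3q=2\Gamma q_0^2/3$. The model omits diffraction, whose typical kicks $\hbar/R$ are far below $\delta$ for $\sigma\ll R$. With $\mathcal G(z)=\int_z^\infty e^{-w^2/2}dw$, one component of a kick has the probability density
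\begin{equation}
\mu(q_x)=\frac{2\pi}{\Gamma}\int_{|q_x|}^\infty q\,\nu(q)\,dq=\frac{\mathcal G(|q_x|/q_0)}{2q_0}.
\label{marginal}
\end{equation}
It is even and decreasing in $|q_x|$, and $\mu(0)\,\delta=\sqrt{\pi/12}\,\Lambda/\sigma_s$.

{\em Deriving the bound for arbitrary protocols.}
Set $\hbar=1$. Equation~(\ref{master}) with arbitrary control is the limit $\Delta\to0$ of steps of length $\Delta$. In step $j$ the sphere undergoes $\exp[i(M\Delta\,\bm g_j+\bm K_j)\cdot\bm r]$, where $\bm K_j$ is the sum of the kicks in that step. An arbitrary operation on the sphere and the ancillas follows, which does not depend on $M$ or on the kicks. We purify the initial state and represent each operation by an isometry. Each measurement result is copied to a register that is not touched again.

For given kicks, let $\Psi_j$ be the state before step $j$, and let $T_j$ be the isometry from then to the end. The final state is $\Psi=T_j\Psi_j$. For a bounded observable $O$, put $h=\langle\Psi|O|\Psi\rangle$, so that $\langle O\rangle=\E[h]$ with $\E$ the average over collisions.

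Let $x_j=\bm g_j\cdot\bm r-c_j$, where $c_j$ is the mean of $\bm g_j\cdot\bm r$ given the earlier kicks and results. Then $\E\|x_j\Psi_j\|^2=|\bm g_j|^2\sigma_j^2$, where $\sigma_j$ is the width at step $j$. Writing $\partial_j=\bm g_j\cdot\nabla_{\bm K_j}$, we have
\begin{equation}
\partial_Mh=\Delta\sum_j\partial_jh,\qquad
\partial_jh=2\,\mathrm{Re}\langle\Psi|O\,T_j\,ix_j|\Psi_j\rangle .
\label{derivative}
\end{equation}
The term $c_j$ does not contribute, because it is Hermitian and commutes with $O$ and $T_j$.

Choose a real weight $W(\bm q)$ such that $W$ and $\nabla W$ are integrable, both vanish where $\nu$ does, and $\int W\,d^3q=1$. Let $\chi_j$ be $1$ if step $j$ contains exactly one collision and $0$ otherwise, and define
\begin{equation}
A_j=e^{\Gamma\Delta}\chi_j\frac{W(\bm K_j)}{\nu(\bm K_j)},\quad
B_j=e^{\Gamma\Delta}\chi_j\frac{\bm g_j\cdot\nabla W(\bm K_j)}{\nu(\bm K_j)} .
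\end{equation}
A single collision with kick $\bm q$ has the probability density $\Delta e^{-\Gamma\Delta}\nu(\bm q)$. Hence $\E[A_j]=\Delta$ and $\E[B_j]=0$. The average over step $j$ alone also gives
\begin{equation}
\E_j[A_j\partial_jh+B_jh]=\Delta\int\bm g_j\cdot\nabla(Wh)\,d^3q=0 .
\end{equation}
Subtracting these vanishing terms from Eq.~(\ref{derivative}), we find
\begin{align}
\partial_M\langle O\rangle&=2\,\mathrm{Re}\sum_j\E\langle\Psi|O|\Omega_j\rangle,\label{gauge}\\
\Omega_j&=T_j\left[i(\Delta-A_j)x_j-\tfrac12B_j\right]\Psi_j .\label{Omega}
\end{align}

The vectors $\Omega_j$ are orthogonal on average. For $l<j$, the isometry $T_j$ cancels in $\langle\Omega_l|\Omega_j\rangle$. What remains depends on step $j$ only linearly, through $\Delta-A_j$ and $B_j$. Both have zero mean and are independent of the earlier steps, so $\E\langle\Omega_l|\Omega_j\rangle=0$.

In $\|\Omega_j\|^2$ the cross term vanishes, because $ix_j$ is anti-Hermitian. Using $\E[(\Delta-A_j)^2]\le\E[A_j^2]$, we obtain
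\begin{equation}
\E\|\Omega_j\|^2\le\Delta e^{\Gamma\Delta}\!\int\! d^3q\,
\frac{|\bm g_j|^2\sigma_j^2W^2+\frac14(\bm g_j\cdot\nabla W)^2}{\nu}.
\end{equation}
Now subtract from $O$ its mean, and apply the Cauchy-Schwarz inequality to Eq.~(\ref{gauge}). This gives $(\partial_M\langle O\rangle)^2\le4\,\Var\,O\,\sum_j\E\|\Omega_j\|^2$ for all bounded $O$. The quantum Fisher information is therefore at most $4\sum_j\E\|\Omega_j\|^2$, and the inequality extends to all estimators. Taking $\Delta\to0$ and restoring $\hbar$,
\begin{multline}
\SNR^2\le M^2\int_0^\tau dt\int\frac{d^3q}{\nu}\\
\times\left[(\bm g\cdot\nabla W)^2+\frac{4|\bm g|^2\sigma^2(t)}{\hbar^2}W^2\right].
\label{variational}
\end{multline}

{\em Choosing the weight.}
We take the weight that corresponds to the Stein kernel \cite{Stein} of the kicks,
\begin{equation}
W(\bm q)=\frac1D\int_q^\infty q'\nu(q')\,dq'=\frac{3\,\mathcal G(q/q_0)}{8\pi q_0^3}.
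\end{equation}
Since $\nabla W=-\bm q\,\nu/D$, we have $\int W=-\int q_x\partial_{q_x}W=1$ and $\int(\bm g\cdot\nabla W)^2/\nu=|\bm g|^2/D$. For the remaining integral, note that $(z^2-2)e^{z^2/2}$ is a primitive of $z^3e^{z^2/2}$. Also $\mathcal G(0)^2=\pi/2$, $\int_0^\infty\mathcal G\,dz=1$ and $\int_0^\infty z^2\mathcal G\,dz=2/3$. Integration by parts gives
\begin{align}
\Gamma\int\frac{W^2}{\nu}\,d^3q&=\frac94\int_0^\infty z^3e^{z^2/2}\mathcal G^2\,dz\nonumber\\
&=\frac94\left[\pi+2\int_0^\infty(z^2-2)\,\mathcal G\,dz\right]\nonumber\\
&=\frac{9\pi}{4}-6 .
\end{align}
With $4D/\hbar^2\Gamma=\Lambda^{-2}$, Eq.~(\ref{variational}) becomes Eq.~(\ref{bound}).

For wide packets another weight is better. Let $\nu$ be any kick density of total rate $\Gamma$ that is continuous for $\bm q\ne0$. Given $\epsilon>0$, choose a smooth function $0\le\nu_1\le\nu$, compactly supported in $\{\bm q\ne0:\nu>0\}$, with integral $\Gamma_1\ge(1-\epsilon)\Gamma$. For $W=\nu_1/\Gamma_1$ we have $\int W^2/\nu\le1/\Gamma_1$, and $C_\epsilon=\int|\nabla W|^2/\nu$ is finite. Thus
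\begin{equation}
\SNR^2\le M^2g_0^2\,\tau\left[C_\epsilon+\frac{4\sigma^2}{(1-\epsilon)\hbar^2\Gamma}\right].
\label{wide}
\end{equation}
Letting $\sigma\to\infty$ and then $\epsilon\to0$ proves the lower bound in Eq.~(\ref{law}).

{\em Motion in the rotating frame.}
Let $\bm f$ be the sum of gravity and the collision forces, so that $\dot{\bm r}=\bm p/m$ and $\dot{\bm p}=-m\omega^2\bm r+\bm f$ in the plane. Define $Q'$ and $\Pi'$ by reversing the signs of the $\bm e_\perp$ terms in Eq.~(\ref{QPi}). They form a canonical pair that commutes with $Q$ and $\Pi$. Using $\dot{\bm e}=\omega\bm e_\perp$ and $\dot{\bm e}_\perp=-\omega\bm e$, we find
\begin{align}
\dot Q&=\frac{\bm f\cdot\bm e_\perp}{2m\omega},&\dot\Pi&=\bm f\cdot\bm e,\nonumber\\
\dot Q'&=\frac{\Pi'}{m}-\frac{\bm f\cdot\bm e_\perp}{2m\omega},&
\dot\Pi'&=-4m\omega^2Q'+\bm f\cdot\bm e .
\end{align}
The equation for $\Pi$ gives Eq.~(\ref{reading}). By isotropy, each term of $Z_j$ has the density $\mu$.

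The primed mode is an oscillator of frequency $2\omega$, which we start in its ground state. For given kicks it stays in a coherent state with $\Var\,Q'=\sigma_0^2/2$, while $Q$ is merely shifted. Since $\bm r\cdot\bm e=Q+Q'$, the width is $\sigma^2(t)=\Var\,Q+\sigma_0^2/2$ at all times.

{\em Calculating the noise factor.}
At $F=0$, a reading has the density $e^{-u}p_0+(1-e^{-u})p_1$. Here $p_0$ is the Gaussian of variance $\delta^2$, and $p_1$ is a mixture of convolutions of $p_0$ with one or more copies of $\mu$. Consequently $p_1\le\mu(0)$. A convolution of even unimodal densities is even and unimodal \cite{Wintner}, so $p_1$ is too. Since $\psi(y)$ has the sign of $y$, it follows that $\int\psi'p_1=-\int\psi\,p_1'\ge0$. Gaussian integrals then give
\begin{align}
\E[\psi']&\ge e^{-u}(1+\kappa)^{-3/2},\\
\E[\psi^2]&\le\frac{e^{-u}\delta^2}{(1+2\kappa)^{3/2}}
+(1-e^{-u})\,\mu(0)\frac{\sqrt\pi\,\delta^3}{2\kappa^{3/2}} .
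\end{align}
Inserting the value of $\mu(0)\delta$ yields Eq.~(\ref{zeta}).

By the first equality in Eq.~(\ref{marginal}), this argument applies to any isotropic $\nu$ with finite $\mu(0)$. Together with Eq.~(\ref{wide}), it shows that the last expression in Eq.~(\ref{law}) also holds for diffuse scattering, as long as only the center-of-mass motion is used.

{\em Calculating the noise of the memory protocol.}
The gate $e^{-iX\Pi/\hbar}$ maps $Q\to Q+X$ and $P_X\to P_X-\Pi$, and leaves $X$ and $\Pi$ unchanged. During a shot, therefore, $\Var\,Q=\sigma_s^2+\sigma_X^2$. The first gate subtracts $\xi_j$ from $P_X$, and its inverse adds $y_j$. If $P_0$ is the initial value of $P_X$, Eq.~(\ref{estimator}) becomes
\begin{equation}
O=P_0+\sum_j\left[\frac{\psi(y_j)}{\E[\psi']}-\xi_j\right].
\end{equation}
The variables $P_0$, $\xi_j$ and $Z_j$ commute and are independent. At $F=0$ we have $\partial_F\langle O\rangle=Nt_1=\tau$. Gaussian integration by parts gives $\E[\xi_j\psi(y_j)]=\delta^2\E[\psi']$, so that
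\begin{equation}
\Var\,O=\frac{\hbar^2}{4\sigma_X^2}+N\delta^2(\zeta-1).
\end{equation}
Equation~(\ref{memory}) follows from $M_{\rm mem}^2/M_B^2=\Var\,O/D\tau$.

To prove Eq.~(\ref{upper}), run this protocol for a fraction $\beta$ of the time, with $\sigma_s^2=\sigma_0^2/2+(\sigma^2-\sigma_0^2-\epsilon)/\beta$ for a small $\epsilon>0$. For the rest of the time use a fresh memory, $\sigma_s^2=\sigma_0^2/2$ and $O=P_X$, whose variance is $\hbar^2/4\sigma_X^2+(1-\beta)D\tau$. In both parts take $\sigma_X^2=\sigma_s^2/\sqrt{\Gamma\tau}$. For long runs, the time-averaged squared width is then below $\sigma^2$. The two estimates are independent, so with optimal weights their squared SNRs add:
\begin{equation}
\frac{M_B^2}{M^2}\SNR^2\to\frac{u}{\zeta-1}\frac{\beta\sigma_s^2}{\Lambda^2}+1-\beta ,
\end{equation}
where $\sigma_s$ refers to the first part. We let $\beta$, $\kappa$, $u$ and $\epsilon$ tend to zero in this order. By Eq.~(\ref{zeta}), the right side is then at least $1+(\sigma^2-\sigma_0^2)/\Lambda^2$.

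{\em Optimizing the shape of the test mass.}
Consider a smooth convex body with positive curvature, fixed orientation, density at most $\rho$ and volume $4\pi R_V^3/3$. Its kick density is continuous for $\bm q\ne0$. Equation~(\ref{wide}) therefore holds, with $g_0$ the largest gravitational field of the body. Its collision rate is $n\bar v/4$ times its area, so the isoperimetric inequality gives $\Gamma\ge\pi R_V^2n\bar v$.

The largest field at fixed volume is a classical result \cite{Playfair}. In polar coordinates around the field point, a volume element contributes at most $G\rho\cos\theta\,dV/r^2$ along the axis where $\cos\theta>0$, and nothing positive elsewhere. The best region is thus a level set $r^2\le a^2\cos\theta$. It has volume $4\pi a^3/15$ and field $4\pi G\rho a/5$, so that
\begin{equation}
g_0\le(27/25)^{1/3}\,\frac{4\pi}{3}G\rho R_V .
\end{equation}
Hence $g_0/\sqrt\Gamma$ exceeds its value for a sphere with $\ell=R$ by at most the factor $(27/25)^{1/3}<1.026$.

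\end{document}
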